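\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\dimu}{\underline{dim}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
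\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\title{Elementary Kronecker representations and maps of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20}

\begin{document}

\begin{abstract}
Let $r\geq 3$ and let $K_r$ be the Kronecker quiver with $r$ arrows. Bissinger determined the pairs $(x,y)$ with $\frac{2}{r}x\leq y\leq x$ that are dimension vectors of elementary representations of $K_r$, and showed that for these pairs the elementary representations form a dense open set. We give a short proof of this theorem in arbitrary characteristic. A regular representation is an $x$-dimensional space of $y\times r$ matrices. If it is elementary, a non-zero matrix of least rank shows that $y\leq r$. For $y\leq r$, being elementary is a maximal rank property, and Bissinger's inequalities say that the space and its annihilator can each avoid a determinantal variety.
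\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field, let $r\geq 3$, and let $K_r$ be the quiver with two vertices and $r$ arrows $\gamma_1,\ldots,\gamma_r\colon 1\lra 2$. Following Crawley-Boevey, one calls a non-zero regular representation \emph{elementary} if it is not an extension of two non-zero regular representations. Every regular representation is an iterated extension of elementary ones. Although $K_r$ is wild, a theorem of Kerner and Lukas \cite{KL96} says that the dimension vectors of the elementary representations lie in finitely many Coxeter orbits.

Ringel \cite{Rin16} found these orbits for $r=3$. His reduction by means of reflection functors and duality works for every $r$, and leaves one with the dimension vectors in
\[ \cF_r:=\{(x,y)\in\NN^2\mid \tfrac{2}{r}x\leq y\leq x\},\qquad \NN=\{1,2,\ldots\}.\]
Liu \cite{Liu23} studied the range $x<r$ with the help of Westwick's bounds for spaces of matrices of constant rank \cite{Wes72}. The complete answer is due to Bissinger \cite[Theorem A, 3.10]{Bis24}.

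\begin{theoremA}[Bissinger]\label{A}
Let $(x,y)\in\cF_r$, $a:=\lfloor\frac{x}{r}\rfloor$ and $b:=\lceil\frac{x}{r}\rceil$. An elementary representation with dimension vector $(x,y)$ exists if and only if
\[ (\ast)\qquad y\leq\min\Big\{a+\frac{x}{a}-r,\ b-\frac{x}{b}+r,\ r-1\Big\},\]
the first entry being omitted when $a=0$. If $(\ast)$ holds, the elementary representations form a dense open subset of the variety of representations on $(\kk^x,\kk^y)$.
\end{theoremA}

The purpose of this article is to give a simpler proof. The argument in \cite{Bis24}, the only earlier one we know, works with relative projective representations and representations with the equal socle property, and links the two classes by reflection functors. Their dimension vectors are found from the results of Schofield, Crawley-Boevey and Reineke on general subrepresentations, or from rank bounds for Steiner bundles on Grassmannians. The inequality $y<r$ needs a separate analysis of four cases, the last of which rests on Ringel's classification for $K_3$.

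None of these tools is needed here. From representation theory we take only the textbook facts (F1) and (F2) of Section~\ref{S1}. From geometry we take the dimension of a determinantal variety and the Projective Dimension Theorem. Let $A$ be the vector space spanned by the arrows. For a representation $M$ and a subspace $W\subseteq M_2$, the arrows give a linear map
\[ M_1\lra\Hom_\kk(A,M_2/W).\]
We say that $M$ has the \emph{maximal rank property} if each of these maps is injective or surjective. In Section~\ref{S2} we see that, for $y\leq r$, this property can be realized exactly when the first two inequalities in $(\ast)$ hold. They are the same dimension count, made once for a space of matrices and once for its annihilator. In Section~\ref{S3} we exclude $y>r$ by looking at one cyclic subrepresentation, and show that for $y\leq r$ the maximal rank property characterizes the elementary representations. This proves Theorem~\ref{A}.

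Several ideas come from earlier work. Producing a small cyclic subrepresentation with the Projective Dimension Theorem, and then examining the quotient, is Ringel's method \cite[Section 3]{Rin16}. He applies that theorem to tensors of rank one, whereas we allow all ranks. For $x<r$, our characterization is Liu's criterion that every non-zero element of $M_1$ generates all of $M_2$ \cite[Section 3]{Liu23}. The two rank conditions in Lemma~\ref{dual} are equivalent to open conditions found by Bissinger (see Remark~\ref{compare}), who also deduces elementarity from the injectivity of quotients. Over finite fields, these conditions describe the MRD codes of \cite{Del78} and the dually quasi-MRD codes of \cite{CGLR18}, and the duality argument in Lemma~\ref{dual} is a standard one in that subject. Our contribution is the direct passage from elementary representations to determinantal varieties through the maximal rank property, together with the uniform bound on $y$.

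For completeness, Section~\ref{S4} recalls how the second theorem of \cite{Bis24} follows from the first.

\begin{theoremA}[Bissinger]\label{B}
For $r\geq4$, the isomorphism classes of elementary representations with dimension vector $(r+2,3)\in\cF_r$ form infinitely many $\GL(A)$-orbits.
\end{theoremA}

Section~\ref{S5} contains examples and a proof of the bound $y\leq\lceil\frac r2\rceil$ for $r\geq5$, which was observed numerically in \cite[Section 5]{Bis24}.

\section{Preliminaries}\label{S1}

The characteristic of $\kk$ is arbitrary, $r\geq3$ is fixed, and vector spaces are finite dimensional.

\subsection{Wild Kronecker quivers}
Put $A:=\bigoplus_{i=1}^r\kk\gamma_i$. A representation $M$ of $K_r$ amounts to a pair of vector spaces $(M_1,M_2)$ with a linear map
\[ \varphi_M\colon M_1\lra\Hom_\kk(A,M_2),\qquad \varphi_M(m)(\gamma_i)=M(\gamma_i)(m).\]
We write $\dimu M=(\dim M_1,\dim M_2)$ and $V_M:=\im\varphi_M$. The variety of representations on $(\kk^x,\kk^y)$ is the affine space $\rep(x,y):=\Hom_\kk(\kk^x,\Hom_\kk(A,\kk^y))$. For a subspace $W\subseteq M_2$ let
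\[ \varphi_{M,W}\colon M_1\lra\Hom_\kk(A,M_2/W)\]
be the map induced by $\varphi_M$. A pair of subspaces $(U_1,W)$ is a subrepresentation of $M$ if and only if $U_1\subseteq\ker\varphi_{M,W}$.

\subsection{Preprojective, regular and preinjective representations}
We use the following standard facts; see \cite[Chapter VIII]{ASS06}, \cite{Ker96} and \cite{Rin76}.
\begin{enumerate}
\item[(F1)] Every representation is a direct sum $P\oplus R\oplus I$ with $P$ preprojective, $R$ regular and $I$ preinjective. For any representations $P,R,I$ of these three kinds, $\Hom(R,P)$, $\Hom(I,P)$ and $\Hom(I,R)$ vanish.
\item[(F2)] Let $c_0=0$, $c_1=1$ and $c_{n+1}=rc_n-c_{n-1}$. The indecomposable preprojective representations $P_n$ and the indecomposable preinjective representations $I_n$, where $n\geq0$, have dimension vectors $(c_n,c_{n+1})$ and $(c_{n+1},c_n)$, respectively. The indecomposable injective representations are $I_0=(\kk,0)$ and $I_1=(A^\ast,\kk)$, with $\varphi_{I_1}=\id$.
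\end{enumerate}
If $\varphi_M$ is surjective, then $M$ is a direct sum of copies of $I_0$ and $I_1$, and so it is an injective representation. If $M$ is regular, then $\ker\varphi_M=0$ by (F1), because the subrepresentation $(\ker\varphi_M,0)$ is a direct sum of copies of $I_0$.

\begin{lemma}\label{num}
Let $M$ be a representation with $\dimu M=(p,s)$.
\begin{enumerate}
\item If $M$ is preinjective, then $p\geq(r-1)s+\min\{s,r-1\}$.
\item If $M$ is preprojective and $s<r$, then $p=0$.
\item If $M$ is indecomposable and $(p,s)\in\cF_r$, then $M$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c_{n+1}-c_n=(r-2)c_n+(c_n-c_{n-1})$, the differences $c_{n+1}-c_n$ are positive and increasing.

(1) The right-hand side is subadditive in $s$, so we may assume that $M=I_n$. The claim is clear for $n\leq1$. For $n\geq2$ we have $p-(r-1)s=c_n-c_{n-1}\geq c_2-c_1=r-1$.

(2) For $n\geq1$ we have $c_{n+1}\geq r$, so $M$ is a direct sum of copies of $P_0$.

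(3) As $s\leq p$, the representation $M$ is not preprojective. As $p\leq\frac r2s<(r-1)s$, it is not preinjective.
\end{proof}

\section{Geometric considerations and the maximal rank property}\label{S2}

\subsection{Spaces of matrices}
For a vector space $V$ of linear maps, let $\mu(V)$ be the least rank of a non-zero element of $V$, with $\mu(0):=\infty$. We denote by $\Gr_e(H)$ the Grassmannian of $e$-dimensional subspaces of $H$. The next lemma is classical (compare \cite{Wes72,CMW08}), and we include the usual proof.

\begin{lemma}\label{det}
Let $H$ be the space of $m\times n$ matrices, $1\leq e\leq mn$ and $0\leq t\leq\min\{m,n\}$. The set $\{V\in\Gr_e(H)\mid\mu(V)>t\}$ is open, and it is non-empty if and only if $e\leq(m-t)(n-t)$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. For $t\geq1$, the non-zero matrices of rank at most $t$ define an irreducible closed subvariety $D\subseteq\PP(H)$ of codimension $c:=(m-t)(n-t)$, see \cite[1.1]{BV88}. If $e>c$, then every $V\in\Gr_e(H)$ satisfies $\dim\PP(V)+\dim D\geq\dim\PP(H)$, so $\PP(V)$ meets $D$ by the Projective Dimension Theorem \cite[I.7.2]{Har77}.

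For any $e$, the complement of our set is the image of the projective variety
\[ Z:=\{(\ell,V)\in D\times\Gr_e(H)\mid\ell\subseteq V\},\]
and is therefore closed. The fibre of $Z$ over $\ell\in D$ is $\Gr_{e-1}(H/\ell)$. Hence
\[ \dim Z=(mn-1-c)+(e-1)(mn-e)=\dim\Gr_e(H)+e-c-1,\]
and for $e\leq c$ the image of $Z$ is a proper subset of $\Gr_e(H)$.
\end{proof}

\subsection{The maximal rank property}

\begin{definition}
A representation $M$ has the \emph{maximal rank property} if, for every subspace $W\subseteq M_2$, the map $\varphi_{M,W}$ is injective or surjective.
\end{definition}

The pairing $(w,v)\mapsto\tr(w\circ v)$ identifies $\Hom_\kk(M_2,A)$ with the dual space of $\Hom_\kk(A,M_2)$. We write $V^\perp\subseteq\Hom_\kk(M_2,A)$ for the annihilator of a subspace $V\subseteq\Hom_\kk(A,M_2)$. From now on, whenever a dimension vector $(x,y)$ is given, we put
\[ a:=\lfloor\tfrac xr\rfloor\quad\text{and}\quad b:=\lceil\tfrac xr\rceil.\]

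\begin{lemma}\label{dual}
Let $\dimu M=(x,y)$ with $0<x<ry$. The following statements are equivalent.
\begin{enumerate}
\item $M$ has the maximal rank property.
\item $\ker\varphi_M=0$, $\mu(V_M)>y-b$ and $\mu(V_M^\perp)>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x<ry$, the map $\varphi_M=\varphi_{M,0}$ is not surjective. So both statements imply $\ker\varphi_M=0$, and we may identify $M_1$ with $V_M$. If $W$ has codimension $s$, then $\varphi_{M,W}$ maps a space of dimension $x$ to one of dimension $rs$. Thus (1) says that $\varphi_{M,W}$ is injective whenever $s\geq b$ and surjective whenever $s\leq a$.

The map $\varphi_{M,W}$ fails to be injective if and only if some $0\neq v\in V_M$ has $\im v\subseteq W$. This happens for some $W$ with $s\geq b$ exactly when $\mu(V_M)\leq y-b$.

The linear forms on $\Hom_\kk(A,M_2/W)$ correspond to the maps $w\colon M_2\lra A$ that vanish on $W$. So $\varphi_{M,W}$ fails to be surjective if and only if some $0\neq w\in V_M^\perp$ has $W\subseteq\ker w$. This happens for some $W$ with $s\leq a$ exactly when $\mu(V_M^\perp)\leq a$.
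\end{proof}

\begin{proposition}\label{exist}
Let $0<x<ry$ and $y\leq r$. The representations with the maximal rank property form an open subset of $\rep(x,y)$. It is non-empty if and only if
\[ (\ast\ast)\qquad a(y+r-a)\leq x\leq b(r-y+b).\]
\end{proposition}

\begin{proof}
Let $H:=\Hom_\kk(A,\kk^y)$. The map $V\mapsto V^\perp$ is an isomorphism from $\Gr_x(H)$ onto $\Gr_{ry-x}(\Hom_\kk(\kk^y,A))$. Since $0\leq a\leq b\leq y\leq r$, Lemma~\ref{det} applies with $(e,t)=(x,y-b)$ and with $(e,t)=(ry-x,a)$. Thus $\mu(V)>y-b$ and $\mu(V^\perp)>a$ define open subsets of $\Gr_x(H)$, which are non-empty if and only if
\[ x\leq b(r-y+b)\qquad\text{and}\qquad ry-x\leq(y-a)(r-a),\]
respectively. These are the two inequalities in $(\ast\ast)$. As $\Gr_x(H)$ is irreducible, the intersection $\Omega$ of the two subsets is non-empty if and only if $(\ast\ast)$ holds.

The injective maps $\varphi\colon\kk^x\lra H$ form an open subset of $\rep(x,y)$, and $\varphi\mapsto\im\varphi$ is a surjective morphism from this subset to $\Gr_x(H)$. By Lemma~\ref{dual}, the set in the statement is the preimage of $\Omega$.
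\end{proof}

\section{Elementary representations}\label{S3}

\subsection{A general result}
We need one direction of Ringel's criterion \cite[Appendix 1]{Rin16}, and repeat his argument.

\begin{lemma}\label{crit}
If $U$ is a subrepresentation of an elementary representation $E$, then $U$ is preprojective or $E/U$ is preinjective.
\end{lemma}

\begin{proof}
By (F1), subrepresentations of $E$ have no non-zero preinjective summands, and quotients of $E$ have no non-zero preprojective summands. So if $U$ is not preprojective, it has a regular summand $R\neq0$, and $E/R=R'\oplus I$ with $R'$ regular and $I$ preinjective. The kernel $N$ of $E\lra R'$ contains $R$, and $N/R\cong I$. Hence $N$ has no non-zero map to a preprojective representation. Being contained in $E$, it is regular. As $E$ is elementary and $N\neq0$, we get $R'=0$. Thus $E/U$ is a quotient of $I$, and it is preinjective by (F1).
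\end{proof}

\subsection{Bounding \texorpdfstring{$y$}{y}}

\begin{proposition}\label{bound}
If $E$ is elementary and $\dimu E=(x,y)\in\cF_r$, then $y\leq r$.
\end{proposition}

\begin{proof}
Suppose that $y>r$. Since $E$ is regular, $\dim V_E=x$. Let $t:=\mu(V_E)$, so that $1\leq t\leq r$. Lemma~\ref{det}, applied to $t-1$, gives
\begin{equation}\label{upper}
x\leq(r-t+1)(y-t+1).
\end{equation}
As $x\geq y$, this rules out $t=r$. An element $m\in E_1$ with $\rk\varphi_E(m)=t$ generates a subrepresentation $U$ with dimension vector $(1,t)$, which is not preprojective by Lemma~\ref{num}(2). So $E/U$ is preinjective by Lemma~\ref{crit}. Its dimension vector is $(x-1,y-t)$, and Lemma~\ref{num}(1) gives
\begin{equation}\label{lower}
x>(r-1)(y-t)+\min\{y-t,r-1\}.
\end{equation}
For $t=1$ this reads $x>(r-1)y$, contrary to $x\leq\frac r2y$. For $t\geq2$, both $r-1$ and $y-t$ are at least $r-t+1$, so \eqref{lower} contradicts \eqref{upper}.
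\end{proof}

\subsection{Characterization and existence of elementary representations}

\begin{proposition}\label{char}
Let $\dimu E=(x,y)\in\cF_r$ with $y\leq r$. The following statements are equivalent.
\begin{enumerate}
\item $E$ is elementary.
\item $E$ has the maximal rank property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Longrightarrow$ (2). The map $\varphi_{E,W}$ is injective for $W=0$, since $E$ is regular, and surjective for $W=E_2$. For any other $W$, both $\dim W$ and $s:=\dim E_2/W$ are smaller than $r$. Apply Lemma~\ref{crit} to $U:=(\ker\varphi_{E,W},W)$. If $U$ is preprojective, then $\varphi_{E,W}$ is injective by Lemma~\ref{num}(2). If $E/U$ is preinjective, then $\rk\varphi_{E,W}=\dim(E/U)_1\geq rs$ by Lemma~\ref{num}(1), so $\varphi_{E,W}$ is surjective.

(2) $\Longrightarrow$ (1). Let $U\subseteq E$ be a subrepresentation with $U_1\neq0$. Then $\varphi_{E,U_2}$ is not injective, so it is surjective, and hence so is $\varphi_{E/U}$. This shows:
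\[ (\dagger)\qquad\text{if $U\subseteq E$ and $U_1\neq0$, then $E/U$ is an injective representation.}\]
Suppose that $E=U\oplus U'$ with non-zero summands, say with $U_1\neq0$. By $(\dagger)$, $U'$ is injective. Thus $U'_1\neq0$, and $U$ is injective as well. Then $E$ is injective and $x\geq ry$, which is false. So $E$ is indecomposable, and it is regular by Lemma~\ref{num}(3).

Finally, let $U\subseteq E$ be regular and non-zero. Then $U_1\neq0$, since $U$ is not a direct sum of copies of $P_0$. By $(\dagger)$, the quotient $E/U$ is regular only if it is zero.
\end{proof}

Let $\cE(x,y)\subseteq\rep(x,y)$ be the set of elementary representations. The following result contains Theorem~\ref{A}.

\begin{theorem}\label{main}
Let $(x,y)\in\cF_r$. The following statements are equivalent.
\begin{enumerate}
\item $\cE(x,y)\neq\varnothing$.
\item $y\leq r$ and $(\ast\ast)$ holds.
\item $(\ast)$ holds.
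\end{enumerate}
In this case $\cE(x,y)$ is the dense open subset of $\rep(x,y)$ consisting of all $M$ with
\[ \ker\varphi_M=0,\qquad\mu(V_M)>y-b,\qquad\mu(V_M^\perp)>a.\]
\end{theorem}

\begin{proof}
Note that $0<x<ry$. Propositions~\ref{bound}, \ref{char} and \ref{exist} show that (1) and (2) are equivalent, and that $\cE(x,y)$ is then a non-empty open subset of an affine space, hence dense. Its description is Lemma~\ref{dual}.

Solving the inequalities $(\ast\ast)$ for $y$ gives the first two bounds in $(\ast)$; for $a=0$ the left inequality is void. It remains to see that $(\ast\ast)$ fails for $y=r$, where it reads $a(2r-a)\leq x\leq b^2$. In this case $r\leq x\leq\frac{r^2}{2}\leq r(r-1)$, so $a\geq1$ and $r\geq b+1$. As $b-a\in\{0,1\}$, we obtain
\[ a(2r-a)\geq a(2b+2-a)=b^2+2a-(b-a)^2>b^2.\qedhere\]
\end{proof}

\begin{remark}\label{compare}
Assume $(\ast)$. In \cite[3.10]{Bis24}, the set $\cE(x,y)$ is described as the set of bricks that belong to both $\rep_{\mathrm{esp}}(K_r,r-y+b)$ and $\rep_{\mathrm{inj}}(K_r,a)$. This description also follows from Theorem~\ref{main}. Let $1\leq d<r$.
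\begin{enumerate}
\item By definition, $M\in\rep_{\mathrm{esp}}(K_r,d)$ if no $0\neq m\in M_1$ is annihilated by a $d$-dimensional subspace of $A$. This means that $\ker\varphi_M=0$ and $\mu(V_M)>r-d$.
\item By definition, $M\in\rep_{\mathrm{inj}}(K_r,d)$ if the transpose $A\otimes M_2^\ast\lra M_1^\ast$ of $\varphi_M$ is injective on $B\otimes M_2^\ast$ for all $B\in\Gr_d(A)$. The kernel of the transpose is $V_M^\perp$, so this means that $\mu(V_M^\perp)>d$.
\end{enumerate}
The classes $\rep_{\mathrm{esp}}(K_r,r)$ and $\rep_{\mathrm{inj}}(K_r,0)$ contain all representations by convention, in accordance with the void condition $\mu>0$. A brick $M\in\rep(x,y)$ has no summand $I_0$, so $\ker\varphi_M=0$. Conversely, every $E\in\cE(x,y)$ is a brick. Indeed, let $f$ be an endomorphism of $E$ and $\lambda$ an eigenvalue of $f$ on $E_1$. By $(\dagger)$, the image of $f-\lambda\id$ is an injective subrepresentation of the regular representation $E$, so it is zero.
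\end{remark}

\section{Orbits under base change in the arrow space}\label{S4}

The group $G:=\GL(A)\times\GL(\kk^x)\times\GL(\kk^y)$ acts on $\rep(x,y)$ by base change. Its orbits correspond to the $\GL(A)$-orbits of isomorphism classes of representations. The following dimension count is the one in \cite[Section 4]{Bis24}.

\begin{proof}[Proof of Theorem~\ref{B}]
For $r\geq4$, the pair $(x,y)=(r+2,3)$ lies in $\cF_r$ and has $a=1$ and $b=2$. Condition $(\ast\ast)$ reads $r+2\leq r+2\leq2r-2$, and so it holds. By Theorem~\ref{main}, the set $\cE(x,y)$ is $G$-stable and has dimension $3r(r+2)$. This exceeds $\dim G=r^2+(r+2)^2+9$ by $r^2+2r-13>0$. Hence $\cE(x,y)$ is not a finite union of orbits.
\end{proof}

\section{Examples}\label{S5}

Let $\cE_r:=\{(x,y)\in\cF_r\mid\cE(x,y)\neq\varnothing\}$. For $(x,y)\in\cE_r$ we always have $b=a+1$. Indeed, if $x=ar$, then the left inequality in $(\ast\ast)$ gives $y\leq a$, whereas $a\leq\frac y2$.

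\begin{example}
For $x<r$, condition $(\ast\ast)$ reads $x+y\leq r+1$. For $r<x<2r$ it reads $y+r-1\leq x\leq2(r-y+2)$. This gives the lists of \cite{Rin16} and \cite{Bis24},
\[ \cE_3=\{(1,1),(2,2)\},\qquad\cE_4=\{(1,1),(2,1),(2,2),(3,2),(6,3)\}.\]
For instance, $(3,3)\notin\cE_4$ because every three-dimensional space of $3\times4$ matrices contains a non-zero matrix of rank at most $2$. Larger values of $a$ also occur: we have $(30,5)\in\cE_{12}$, with equality on both sides of $(\ast\ast)$. In particular, the bound $x<2r$ stated in \cite{Liu23} does not hold in general.
\end{example}

\begin{corollary}
For $r\geq5$, the largest value of $y$ with $(x,y)\in\cE_r$ is $\lceil\frac r2\rceil$.
\end{corollary}

\begin{proof}
The pair $x=y=\lceil\frac r2\rceil$ satisfies $x<r$ and $x+y\leq r+1$, so it lies in $\cE_r$. Now let $(x,y)\in\cE_r$. We have to show that $2y\leq r+1$. This is clear if $y\leq3$, and for $a=0$ it follows from $y\leq x\leq r-y+1$. So let $y\geq4$ and $a\geq1$. Comparing the outer terms of $(\ast\ast)$, with $b=a+1$, we find
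\[ r+1-2y\geq(2a-1)y-2a(a+1).\]
For $a=1$, the right-hand side is $y-4\geq0$. For $a\geq2$, we use $ar<x\leq\frac r2y$ to get $y\geq2a+1$, so the right-hand side is at least $2a^2-2a-1>0$.
\end{proof}

\end{document}
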